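\documentclass[12pt,reqno]{amsart}
\usepackage[text={440pt,600pt},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ideal}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
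\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\AH}{AH}

\title[Deciding toricness in polynomial time]{Deciding toricness in polynomial time\\ and in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a deterministic polynomial-time algorithm that decides if a homogeneous prime ideal, given by dense generators over a number field or a finite field, can be made toric by an automorphism of affine space. The automorphism is not assumed to be linear, but if one exists, the algorithm finds a linear one. This extends an algorithm of Kahle and Vill for linear coordinate changes over the complex numbers. Both hypotheses on the ideal are needed. For radical ideals generated by quadrics, it is NP-hard to decide if a linear coordinate change makes them binomial. For non-homogeneous prime ideals, a polynomial-time test would imply $\mathrm{NP}=\mathrm{RP}$. We also show that the Gaussian graphical model of a connected graph is toric in some coordinates exactly when the graph is a block graph.
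\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge0$ and let $A=k[x_1,\dots,x_n]$. An ideal of $A$ is \emph{binomial} if it has generators with at most two terms, \emph{unital} if it is generated by monomials and differences of monomials, and \emph{toric} if it is unital and prime. Every binomial prime becomes toric when the variables are suitably rescaled \cite[Corollary~2.6]{ES}.

These properties depend on the coordinates. Group-based models in phylogenetics, for instance, show their toric structure only after a discrete Fourier transform. The problem of recognizing a binomial ideal in unknown coordinates goes back to Eisenbud and Sturmfels~\cite{ES}. Katth\"an, Micha\l ek and Miller~\cite{KMM} proved it decidable for any prescribed algebraic group of coordinate changes, by computing with the whole family of transformed ideals.

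Faster methods use symmetries. Maraj and Pal~\cite{MP} obtained an obstruction to toricness from the Lie algebra of the stabilizer of the ideal. Kahle and Vill~\cite{KV} turned this into an algorithm which decides if a prime ideal over $\C$ is toric after a linear coordinate change. It picks a random Cartan subalgebra, diagonalizes its toral part and tests for binomiality in the new coordinates. No bound on the running time is given there. Biaggi, Draisma, Gesmundo, Maraj and Mi\v sinov\'a~\cite{BDGMM} found a polynomial-time Monte Carlo algorithm for a different input, namely a rational parametrization of the variety over $\mathbb Q$. They also give a deterministic variant, without a polynomial bound.

All of these Lie-theoretic algorithms require characteristic zero, and they consider only linear or affine-linear maps. The extension to all automorphisms is named as a goal in both \cite{KMM} and~\cite{KV}. For homogeneous ideals we remove both restrictions. In what follows, $k_0$ is a fixed number field or a finite field, $k$ is its algebraic closure, and a finite field may be part of the input. Polynomials are given by dense lists of coefficients in $k_0$, and running times count bit operations.

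\begin{thm}\label{thm:main}
There is a deterministic polynomial-time algorithm which, given forms over $k_0$ that generate a prime ideal $I\subseteq A$, decides if some $k$-algebra automorphism of $A$ maps $I$ to a toric ideal. If so, then a linear automorphism does, and the algorithm finds one.
\end{thm}

The new coordinates are returned, up to scaling, as the eigenvectors of a matrix with distinct eigenvalues. This avoids writing down a splitting field, whose degree can be superpolynomial.

Kahle and Vill also raise the problem for ideals that are not prime, and expect the unital case to be difficult \cite[Section~4]{KV}. We confirm this and show that homogeneity is needed as well.

\begin{thm}\label{thm:hard}
The following hold in every characteristic.
\begin{enumerate}
\item It is NP-hard to decide if a radical ideal, given by quadratic forms over the prime field, is binomial after a linear coordinate change. The same holds with ``unital'' in place of ``binomial''.
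\item Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm decides if a prime ideal, given by non-homogeneous generators of degree at most three, is toric after an affine-linear coordinate change. The same holds for arbitrary automorphisms.
\end{enumerate}
\end{thm}

Our algorithm keeps the plan of \cite{KV}, which is to find a maximal torus of the stabilizer. In characteristic zero it is a refinement of theirs. Most of the work concerns $p>0$, where that plan breaks down twice (Example~\ref{ex:fail}). First, the stabilizer can be non-reduced, so a Cartan subalgebra need not be tangent to any torus. Second, the Lie algebra of a torus sees the weights only modulo~$p$. We treat both problems by lifting semisimple elements to Witt vectors of operators, one component at a time. Each step is a linear system. The obstructions to solving these systems cut out the Lie algebra of the reduced stabilizer, and the solutions recover the torus.

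Section~\ref{sec:lie} contains the Lie theory, and Section~\ref{sec:algo} gives the algorithm for linear coordinate changes. Section~\ref{sec:nonlinear} reduces arbitrary automorphisms to linear ones. The two parts of Theorem~\ref{thm:hard} are proved in Sections~\ref{sec:nonprime} and~\ref{sec:nonhomog}. In Section~\ref{sec:gauss} we extend the computations of \cite{KV} on small Gaussian graphical models to all graphs.

\section{Group schemes and Lie algebras}\label{sec:lie}

Let $V=A_1$. The group $\GL(V)$ acts on $A$, and each $\xi\in\End(V)$ extends to a derivation $\partial_\xi$. Let $I$ be generated by forms of degree at most $D$, where $D\ge2$. Passing from $V$ to $V/I_1$ does not affect whether $I$ is toric after a linear coordinate change. So we assume $I_1=0$ and, to exclude trivial cases, $n\ge2$. Put
\[
N=\bigoplus_{e\le D}\Hom(I_e,A_e/I_e).
\]
A degree-preserving operator $c$ on $A_{\le D}$ induces an element $\ob(c)\in N$, which is zero exactly when $c$ preserves $I_{\le D}$. The equations $\ob(g)=0$ have degree at most $D$ and define the stabilizer group scheme $G\subseteq\GL(V)$. Its Lie algebra is $\g=\{\xi:\ob(\partial_\xi)=0\}$.

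We use that the maximal tori of $G$ are conjugate under $G(k)$, and that for $p=0$ so are the Cartan subalgebras of $\g$ \cite{Bor}. For $p>0$ a Lie algebra of matrices is \emph{restricted} if it is closed under $p$-th powers, and \emph{toral} if it is also simultaneously diagonalizable. We need three standard facts.

\begin{prop}\label{prop:facts}
Let $p>0$.
\begin{enumerate}
\item The completed local ring at the identity of an affine algebraic group scheme over $k$ has the form $k[[u_1,\dots,u_m]]/\ideal{u_1^{q_1},\dots,u_m^{q_m}}$, where each $q_j$ is a power of $p$ or $\infty$, and $u^\infty=0$ \cite[\S5.2]{Gab}.
\item A connected affine algebraic group scheme over $k$ with no subgroup $\boldsymbol\alpha_p$ is diagonalizable \cite[IV, \S3, 3.7]{DG}.
\item The Cartan subalgebras of a restricted Lie algebra are the centralizers of its maximal toral subalgebras. Under a surjective restricted homomorphism, the maximal toral subalgebras of the target are exactly the images of those of the source \cite[Chapter~2, \S4]{SF}.
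\end{enumerate}
\end{prop}

\subsection{The reduced stabilizer}

Let $p>0$. Let $(\cO,\fm)$ be the completed local ring of $\GL(V)$ at the identity and $\fa\subseteq\cO$ the ideal of $G$. By Proposition~\ref{prop:facts}(1) there are formal coordinates $u_1,\dots,u_{n^2}$ in $\cO$ with $\fa=\ideal{u_j^{q_j}}$, where $q_j=1$ is allowed.

Let $G_r\subseteq G$ be defined by the functions whose $p^r$-th power vanishes on~$G$. Up to a twist of the ground field, this is the image of $G$ under the $r$-th Frobenius map. So it is a subgroup scheme, and it contains $G_{\mathrm{red}}$. Its ideal in $\cO$ and its Lie algebra are
\[
\fa_r=\ideal{u_j^{\lceil q_j/p^r\rceil}},\qquad
\g_r=\{\xi: du_j(\xi)=0\text{ whenever }q_j\le p^r\}.
\]
From now on let $\rho=n^2\lceil\log_2D\rceil$, so that $p^\rho\ge D^{n^2}$.

\begin{lem}\label{lem:stable}
We have $\g_r=\g_\rho$ for all $r\ge\rho$.
\end{lem}

\begin{proof}
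For each $j$ with $q_j=\infty$, add to $\fa$ the affine-linear function that vanishes at the identity and has differential $du_j$. The resulting ideal has colength $\prod_{q_j<\infty}q_j$ and is generated by polynomials of degree at most~$D$. B\'ezout's theorem, applied to $n^2$ general linear combinations of these, bounds the colength by $D^{n^2}$. So every finite $q_j$ is at most $p^\rho$.
\end{proof}

The entries of $\ob(g)$ generate $\fa$. Write $\ob(g)=\sum_{q_j<\infty}u_j^{q_j}F_j$ with $F_j\in N\otimes\cO$, and let $o_j\in N$ be the constant term of $F_j$. The $o_j$ are linearly independent, because the entries of $\ob(g)$ span $\fa/\fm\fa$ and the $u_j^{q_j}$ are a basis of this space. Let $N_r$ be the span of the $o_j$ with $q_j\le p^r$. Comparing linear terms gives $N_0=\{\ob(\partial_\xi):\xi\in\End(V)\}$. The next lemma computes $\g_r$ and $N_r$ without knowledge of the coordinates $u_j$.

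\begin{lem}\label{lem:recursion}
Let $r\ge1$, $q=p^r$, and let $\xi_1,\dots,\xi_m$ be a basis of $\g_{r-1}$. Suppose that $\gamma_i(t)=1+t\xi_i+\cdots\in\End(V)[[t]]$ satisfies $\ob(\gamma_i(t))=t^q\omega_i+O(t^{q+1})$. Then
\begin{equation}\label{eq:recursion}
N_r=N_{r-1}+\sum_i k\,\omega_i,\qquad
\g_r=\Big\{\sum_i c_i\xi_i:\ \sum_i c_i^q\omega_i\in N_{r-1}\Big\}.
\end{equation}
\end{lem}

\begin{proof}
Since the entries of $\ob(g)$ generate $\fa$, each series $u_j(\gamma_i(t))^{q_j}$ is divisible by~$t^q$. Hence $\omega_i=\sum_j c_{ij}o_j$, where $c_{ij}$ is the coefficient of $t^q$ in that series. It is zero for $q_j>q$ and equals $du_j(\xi_i)^q$ for $q_j=q$. For $\xi=\sum c_i\xi_i$ we get
\[
\sum_i c_i^q\omega_i\equiv\sum_{q_j=q}du_j(\xi)^q\,o_j\pmod{N_{r-1}}.
\]
Both formulas follow, as the $du_j$ with $q_j=q$ are independent on $\g_{r-1}$.
\end{proof}

\subsection{The roots of a toric ideal}

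For the rest of this section $I$ is toric. Then $A/I$ is the subalgebra of a group algebra $k[M]$, $M\cong\Z^d$, generated by the monomials $\chi^a$ with $a$ in a set $\cA$ of $n$ distinct generators of~$M$. The torus $T=\Hom(M,k^*)$ lies in $G$ and has Lie algebra $\ft=\Hom(M,k)$. The following analysis is modelled on the description of automorphisms of complete toric varieties by Demazure~\cite{Dem} and Cox~\cite{Cox}. Their results do not apply directly, since our varieties need not be normal and our derivations need not integrate to automorphisms.

\begin{lem}\label{lem:roots}
We have $\g=\ft\oplus\bigoplus_\alpha k\delta_\alpha$, where $\alpha$ runs over a finite set of nonzero elements of $M$, the \emph{roots}, and
\[
\delta_\alpha\chi^a=v_\alpha(a)\chi^{a+\alpha}
\]
for a homomorphism $v_\alpha$ from $M$ to the prime field with $v_\alpha(\alpha)=-1$. If $a\in\cA$ and $v_\alpha(a)\ne0$, then $a+\alpha\in\cA$. In particular, no root lies in $pM$, the algebra $\ft$ is its own centralizer in $\g$, and $T$ is a maximal torus of $G$.
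\end{lem}

\begin{proof}
An element of $\g$ of $T$-weight $\alpha$ induces a derivation of the localization $k[M]$ of $A/I$. It has the form $\chi^a\mapsto v(a)\chi^{a+\alpha}$ with $v\colon M\to k$ additive. For $\alpha=0$ it lies in~$\ft$. For $\alpha\ne0$, the map $v$ vanishes on $\{a\in\cA:a+\alpha\notin\cA\}$, because the derivation preserves $V$. Every point of $\cA$ reaches this set by repeated addition of $\alpha$, so the set generates $M$ together with~$\alpha$. Thus $v$ is determined by $v(\alpha)$ and takes values in $\Z v(\alpha)$. Finally, $v_\alpha\in\ft$ does not commute with $\delta_\alpha$.
\end{proof}

We call $v_\alpha$ the \emph{ray} of $\alpha$. The bracket is
\begin{equation}\label{eq:bracket}
[\delta_\alpha,\delta_\beta]\,\chi^a=\big(v_\alpha(\beta)v_\beta(a)-v_\beta(\alpha)v_\alpha(a)\big)\chi^{a+\alpha+\beta}.
\end{equation}
So roots with the same ray commute, and
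\begin{equation}\label{eq:sum}
v_\alpha(\beta)\ne0=v_\beta(\alpha)\quad\Longrightarrow\quad\alpha+\beta\text{ is a root with ray }v_\beta.
\end{equation}

\begin{lem}\label{lem:pair}
Let $p>0$. If $v_\alpha(\beta)\neq0$ and $v_\beta(\alpha)\ne0$, then $v_\alpha=v_\beta$ or $\beta=-\alpha$.
\end{lem}

\begin{proof}
Suppose first that $\beta$ is not a negative multiple of $\alpha$, and choose a real linear functional that is positive on both. Maximize it over the points $a\in\cA$ at which $v_\alpha$ and $v_\beta$ do not both vanish. Say $v_\alpha(a)\ne0$ at the maximizer. Then $a+\alpha\in\cA$, and both rays vanish there. So $v_\alpha(a)=1$ and $v_\beta(a)=-v_\beta(\alpha)\ne0$. The same reasoning for $a+\beta$ gives $v_\beta(a)=1$ and $v_\alpha(a)=-v_\alpha(\beta)$. Hence $v_\alpha(\beta)=v_\beta(\alpha)=-1$, and the functional in \eqref{eq:bracket} is $v_\alpha-v_\beta$. It vanishes at $\alpha+\beta\ne0$, so it is zero by Lemma~\ref{lem:roots}.

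Now let $\beta\ne-\alpha$ be a negative multiple of $\alpha$. By symmetry we may assume that $\gamma=\alpha+\beta$ is a positive multiple of $\alpha$. Suppose that $\gamma$ is a root. Neither $\alpha$ nor $\gamma$ lies in $pM$, so they are nonzero multiples of each other in $M/pM$. The first case then gives $v_\alpha=v_\gamma$, and therefore $v_\alpha(\beta)=0$, a contradiction. So the bracket vanishes, that is, $v_\alpha(\beta)v_\beta=v_\beta(\alpha)v_\alpha$. Evaluating at $\alpha$ and at $\beta$ shows that both coefficients are $-1$.
\end{proof}

\subsection{Cartan subalgebras}

In positive characteristic, the Cartan subalgebras of a Lie algebra can have different dimensions. This does not happen here, which is what makes our algorithm deterministic.

\begin{prop}\label{prop:cartan}
Let $p>0$ and let $\h$ be a $T$-stable Lie algebra with $\ft\subseteq\h\subseteq\g$, for example $\h=\g_r$. Every maximal toral subalgebra of $\h$ has dimension $d$ and is its own centralizer in~$\g$. These are the Cartan subalgebras of $\h$.
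\end{prop}

\begin{proof}
We have $\delta_\alpha^p=0$, since $p\alpha$ is not a root, so $\h$ is restricted. In this proof, roots and rays are those that occur in $\h$.

\emph{Step 1: ordering the rays.} Write $w\preceq v$ if $w$ is nonzero on some root with ray~$v$. This relation is reflexive. For transitivity, let $u\preceq v\preceq w$ be distinct. Choose $\beta$ with ray $v$ and $u(\beta)\ne0$, and $\gamma$ with ray $w$ and $v(\gamma)\ne0$. If $u(\gamma)\ne0$, we are done. Otherwise $u(\beta+\gamma)\ne0$, so $\gamma\ne-\beta$ and Lemma~\ref{lem:pair} gives $w(\beta)=0$. By \eqref{eq:sum}, $\beta+\gamma$ is a root with ray $w$, and so $u\preceq w$. We write $\sim$ and $\prec$ for the associated equivalence and strict order.

Let $v\sim w$ be distinct. By Lemma~\ref{lem:pair}, any root with ray $v$ on which $w$ is nonzero is opposite to any root with ray $w$ on which $v$ is nonzero. So both are unique. We denote them by $\alpha_{wv}$ and $\alpha_{vw}=-\alpha_{wv}$ and call such roots \emph{reversible}. We claim that
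\begin{equation}\label{eq:typeA}
v(\alpha_{wv})=-1,\qquad w(\alpha_{wv})=1,\qquad u(\alpha_{wv})=0\ \text{ for all other rays }u.
\end{equation}
Only the last part needs proof. If $u=v_\beta$ violates it, then Lemma~\ref{lem:pair}, applied to $\beta$ and $\pm\alpha_{wv}$, gives $v(\beta)=w(\beta)=0$. By \eqref{eq:sum}, $\alpha_{wv}+\beta$ is then a second root with ray $v$ on which $w$ is nonzero, which is impossible. By the definitions, we also have
\begin{equation}\label{eq:strict}
\alpha\text{ irreversible},\quad w(\alpha)\ne0,\quad w\ne v_\alpha\quad\Longrightarrow\quad w\prec v_\alpha.
\end{equation}

\emph{Step 2: the irreversible roots span an ideal $\fu$ of nilpotent matrices.} Let $\alpha$ be irreversible and $[\delta_\alpha,\delta_\beta]\ne0$. Then $v_\alpha\ne v_\beta$, and $\beta\neq-\alpha$ since otherwise $\alpha$ would be reversible. So exactly one of $v_\alpha(\beta)$ and $v_\beta(\alpha)$ is nonzero. Suppose that $\alpha+\beta=\alpha_{wv}$. We show that $w(\alpha)=w(\beta)=0$, contradicting \eqref{eq:typeA}.
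\begin{itemize}
\item If $v_\beta(\alpha)\ne0$, then $v=v_\alpha$ and $v_\beta\prec v\sim w$. So $w(\beta)=0$, and $w(\alpha)=0$ by \eqref{eq:strict}.
\item If $v_\alpha(\beta)\ne0$, then $v=v_\beta$, and $w(\beta)=0$ by the uniqueness of $\alpha_{wv}$. In particular $w\ne v_\alpha$. As $v_\alpha\preceq v\sim w$, we get $w(\alpha)=0$ from \eqref{eq:strict}.
\end{itemize}
Thus $\fu$ is an ideal.

Consider walks in $\cA$ with steps $a\to a+\alpha$, where $\alpha$ is irreversible and $v_\alpha(a)\ne0$. Suppose that there is an infinite walk, and let $v$ be maximal among the rays it uses infinitely often. By \eqref{eq:strict}, the value $v(a)\in\mathbb F_p$ eventually changes only in steps with ray~$v$. Each such step subtracts $1$ from a nonzero value, so there are only finitely many, a contradiction. Hence there are no closed walks, and $\fu$ is strictly triangular for a suitable ordering of $\cA$.

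\emph{Step 3: the quotient $\fl=\h/\fu$.} Let $K$ run over the equivalence classes of rays, and let $\mathfrak z\subseteq\ft$ be the common kernel of the reversible roots. Equations \eqref{eq:bracket} and \eqref{eq:typeA} give $\alpha_{wv}+\alpha_{vu}=\alpha_{wu}$ for distinct $u,v,w\in K$. They also show that the assignment $E_{vv}\mapsto v\in\ft$, $E_{wv}\mapsto\delta_{\alpha_{wv}}$ respects the commutation relations of matrix units. It respects their $p$-th powers too, so we get a restricted homomorphism
\[
\mathfrak z\times\prod_K\mathfrak{gl}_K\longrightarrow\fl .
\]
It is surjective. Indeed, fix $v_K\in K$ for each class. For $\xi\in\ft$, subtracting $\xi(\alpha_{wv_K})\,w$ for all $K$ and all $w\in K\smallsetminus\{v_K\}$ leaves an element of $\mathfrak z$. The kernel is an ideal of diagonal elements and hence central. So the connected group $\Gamma=\prod_K\GL_K$ acts on $\fl$. By Proposition~\ref{prop:facts}(3), every maximal toral subalgebra of $\fl$ is $\gamma\ft$ for some $\gamma\in\Gamma$.

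\emph{Step 4: conclusion.} A maximal toral subalgebra $\fs\subseteq\h$ meets $\fu$ trivially, so it maps isomorphically onto some $\gamma\ft$ and has dimension $d$. The quotients of the filtration $\h\supseteq\fu\supseteq[\fu,\fu]\supseteq\cdots$ by the lower central series of $\fu$ are restricted $\fl$-modules. Let $t_1,\dots,t_d$ be a basis of $\ft$ with $t_i^p=t_i$. On each quotient, the invariants of $\gamma\ft$ are the image of the idempotent $\prod_i\big(1-(\gamma t_i)^{p-1}\big)$. Its rank does not depend on $\gamma$, since $\Gamma$ is connected. Taking invariants of a toral algebra is exact. Therefore the centralizers of $\fs$ and $\ft$ in $\h$ have the same dimension $d$, and $\fs$ is its own centralizer in $\h$. The same results hold for $\g$. So $\fs$, having dimension $d$, is maximal toral in $\g$ and is its own centralizer there.
\end{proof}

\begin{prop}\label{prop:centralizer}
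Let $p>0$, let $\fc$ be a Cartan subalgebra of $\g_r$, and let $Z$ be the identity component of its centralizer in $G$. Then $Z$ is diagonalizable with Lie algebra $\fc$, and its character group $\Lambda$ satisfies $\Lambda/p^{r+1}\Lambda\cong(\Z/p^{r+1})^d$. If $r\geq\rho$, then $Z$ is a torus conjugate to $T$ under $G(k)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:cartan}, $Z$ has Lie algebra $\fc$, which contains no nonzero nilpotent element. So $Z$ is diagonalizable by Proposition~\ref{prop:facts}(2), and $\Lambda/p\Lambda$ has dimension~$d$.

Let $\nu\cong\boldsymbol\mu_p^d$ be the subgroup of height one of $G_r$ with Lie algebra $\fc$. It has the same centralizer as $\fc$. Conjugation by $\nu$ grades $\cO$ by $(\Z/p)^d$. For $s\le r$ we have $\nu\subseteq G_s$, so $\fa_s$ is homogeneous. Choose homogeneous coordinates $w_j$ of $\cO$ in stages $s=0,\dots,r+1$. At stage $s\le r$, add elements of $\fa_s$ until the differentials form a basis of $\g_s^\perp$. At stage $r+1$, complete the system. Put $e_j=p^s$ if $w_j$ was added at stage $s$. Then
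\[
\ideal{w_j^{e_j}}=\fa+\ideal{f^{p^{r+1}}:f\in\fm},
\]
since the left side is contained in the right and both have colength $\prod_j\min(q_j,p^{r+1})$. This is the ideal of the $(r+1)$-st Frobenius kernel of $G$.

The corresponding Frobenius kernel of $Z$ is the fixed scheme of $\nu$ in it, obtained by setting the $w_j$ of nonzero degree to zero. For every $s\le r$, the degree zero part of $\g_s$ is $\fc$. So no coordinate of degree zero is added at stages $1,\dots,r$, and exactly $d$ are added at stage $r+1$. The Frobenius kernel of $Z$ thus has order $p^{(r+1)d}$. Its character group $\Lambda/p^{r+1}\Lambda$ has $d$ generators and is therefore free over $\Z/p^{r+1}$.

For $r\ge\rho$, Lemma~\ref{lem:stable} lets us replace $r$ by any larger number. As $Z$ is connected, this gives $\Lambda\cong\Z^d$. So $Z$ is a torus of the same dimension as the maximal torus~$T$.
\end{proof}

\section{The algorithm}\label{sec:algo}

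In this section $I$ is any homogeneous ideal with $I_1=0$. If $k_0$ is finite, we enlarge it, if necessary, so that it has more than $n^3(\rho+1)$ elements. Such an extension can be found by exhaustive search. The \emph{lifts} used below and the operators $C_r$ are defined in Section~\ref{sub:witt}.

\begin{alg}\label{alg:main}
The input is a list of generators of $I$. The output is a matrix $Y\in\End(V)$ with distinct eigenvalues such that $I$ is binomial in an eigenbasis of~$Y$, or \texttt{False}. Whenever a step cannot be carried out, return \texttt{False}.
\begin{enumerate}
\item Compute $\g_0=\g$ and $N_0$. If $p=0$, let $\mathcal H$ be a basis of a Cartan subalgebra of $\g$ and go to Step~4.
\item For $r=1,\dots,\rho$ do the following.
\begin{enumerate}
\item Find a basis $\xi_1,\dots,\xi_m$ of $\g_{r-1}$, and for each $i$ a Cartan subalgebra of $\g_{r-1}$ that contains $\xi_i$.
\item Compute a lift of $\xi_i$ of length $r$, and from it $\omega_i=\ob(C_r)$.
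\item Compute $\g_r$ and $N_r$ by \eqref{eq:recursion}.
\end{enumerate}
\item Compute a Cartan subalgebra $\fc$ of $\g_\rho$, and a lift of length $\rho+1$ of each element of a basis of $\fc$. Let $\mathcal H$ consist of all components of these lifts.
\item Find a linear combination $Y$ of $\mathcal H$ with $n$ distinct eigenvalues.
\item If $I$ is binomial in an eigenbasis of $Y$, return $Y$. Otherwise return \texttt{False}.
\end{enumerate}
\end{alg}

\begin{prop}\label{prop:correct}
Algorithm~\ref{alg:main} runs in deterministic polynomial time, and it returns a matrix whenever $I$ is toric after a linear coordinate change. In particular, it decides this property for prime ideals.
\end{prop}

\begin{proof}[Proof of the running time]
Since the input is dense and $n\ge2$, the dimension $\binom{n+D}{n}$ of $A_{\le D}$ is polynomial in the input length, and so is $\rho$. Step~1 is linear algebra, apart from the Cartan subalgebra. Step~2(c) is a linear system in the $c_i^q$, followed by the extraction of $q$-th roots in a finite field. The other steps take polynomial time by Sections~\ref{sub:cartan}--\ref{sub:test}. In characteristic zero only a bounded number of these computations are composed, so the coefficients keep polynomial size. In characteristic $p$ the field never changes.
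\end{proof}

\begin{proof}[Proof of correctness]
A returned matrix has the stated property by Step~5. Suppose that $I$ is toric in some coordinates, and use the notation of Section~\ref{sec:lie}. It suffices to show that the joint eigenspaces of $\mathcal H$ are the $n$ weight lines of a $G(k)$-conjugate of $T$. Indeed, Step~4 then succeeds, and $I$ is binomial in any basis of vectors from these lines.

For $p=0$ the Cartan subalgebra is conjugate to $\ft$, which separates the points of $\cA$, and we are done.

Let $p>0$. By Lemma~\ref{lem:lift} below all lifts exist. By Lemmas~\ref{lem:arc} and~\ref{lem:recursion}, Step~2 computes the algebras $\g_r$ correctly. By Proposition~\ref{prop:centralizer}, the group $Z$ that belongs to $\fc$ in Step~3 is conjugate to $T$. We may assume $Z=T$. By Lemma~\ref{lem:lift}, each lift is given by a homomorphism $\eta\colon M\to W_{\rho+1}(k)$, and we must show that these homomorphisms separate $\cA$.

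Let $a\ne b$ in $\cA$ and write $a-b=p^s\psi$ with $\psi\notin pM$. The group $M/\Z(a-b)$ is the quotient of $\Z^n$ by the difference of two unit vectors and by the exponent differences of the binomials in $I_{\le D}$. All these vectors have length at most $2D$. By Hadamard's inequality, the torsion subgroup has order at most $(2D)^n\le D^{n^2}\le p^\rho$. The class of $\psi$ has order $p^s$, so $s\le\rho$. Some basis element of $\fc=\Hom(M,k)$ is nonzero on $\psi$. For its lift, $\eta(\psi)$ is a unit of $W_{\rho+1}(k)$, and so $\eta(a)-\eta(b)=p^s\eta(\psi)\ne0$.
\end{proof}

We now describe the individual steps. In Sections~\ref{sub:cartan} and~\ref{sub:witt} we assume that $I$ is toric in some coordinates. On other inputs the same computations either go through or visibly fail, within the same time bounds.

\subsection{Choosing Cartan subalgebras}\label{sub:cartan}

De Graaf, Ivanyos and R\'onyai \cite{GIR} compute a Cartan subalgebra in deterministic polynomial time, over number fields and over finite fields with more elements than the dimension of the Lie algebra. This handles the Cartan subalgebras in Steps~1 and~3.

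Let $h_1,\dots,h_m$ be commuting diagonalizable operators on $V$. For all but at most $n^2m$ scalars $c$, the eigenspaces of $\sum_ic^ih_i$ are the joint eigenspaces of the $h_i$. We can therefore find such a \emph{separating element} by trying scalars in turn. Each $h_i$ is a polynomial in it. This handles Step~4.

For Step~2(a) let $\h=\g_{r-1}$, and call $\xi\in\h$ \emph{regular} if the kernel of $(\ad\xi)^{n^2}$ on $\h$ has dimension at most $d$. This kernel is the centralizer of the semisimple part of $\xi$, so it contains a maximal toral subalgebra. By Proposition~\ref{prop:cartan}, for regular $\xi$ it is a Cartan subalgebra, and it contains $\xi$. Compute one Cartan subalgebra, which reveals $d$. Trying the elements $\sum_ic^ih_i$ for a basis $h_i$ of it yields a regular $\xi$ after at most $n^3$ failures. For each $\zeta$ in a basis of $\h$, the coefficient of degree $d$ in the characteristic polynomial of $\ad(\xi+c\zeta)$ is a nonzero polynomial in $c$ of degree at most $n^2$. So we find $c\ne0$ with $\xi+c\zeta$ regular. These elements and $\xi$ span $\h$.

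\subsection{Lifting to Witt vectors}\label{sub:witt}

Let $W_s(k)$ be the ring of Witt vectors of length~$s$. Let $h_0,\dots,h_s\in\End(V)$ commute. Letting $(h_0,\dots,h_s)$ act on one factor of $V^{\otimes e}$ at a time gives $e$ Witt vectors of commuting operators. The components of their sum are invariant under permutation of the factors, so they induce operators $H_0,\dots,H_s$ on $A_e$. If the $h_i$ are diagonal, this has a simple meaning. Give each variable the Witt vector of its eigenvalues as its degree. Then $H_i$ multiplies a monomial by the $i$-th component of its degree. The shape of Witt addition gives
\[
H_s=\partial_{h_s}+C_s,
\]
where the carry $C_s$ depends only on $h_0,\dots,h_{s-1}$.

For diagonalizable $h_i$ over $k_0$, these operators can be computed in time polynomial in $s$ and the input length. Write the $h_i$ as polynomials in a separating element. Lifting this element and these polynomials to $W(k_0)$ gives commuting matrices $\tilde h_i$. The corresponding operators $\tilde H_i$ reduce to $H_i$ modulo $p$. Since ghost components are additive,
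\[
\sum_{i\le j}p^i\tilde H_i^{\,p^{j-i}}=\partial_{\tilde g_j},\qquad\text{where }\ \tilde g_j=\sum_{i\le j}p^i\tilde h_i^{\,p^{j-i}}.
\]
We solve these equations successively in the Galois ring $W(k_0)/p^{s+1}$, using repeated squaring. This determines each $\tilde H_j$ modulo $p^{s+1-j}$. Setting $h_s=0$ yields $C_s$.

Let $\fc$ be a Cartan subalgebra of $\g_r$ and $\xi\in\fc$. A \emph{lift} of $\xi$ of length $r+1$ is a sequence $(h_0,\dots,h_r)$ with $h_0=\xi$ in which each $h_s$, for $s\ge1$, solves the linear system
\begin{equation}\label{eq:lift}
[h_s,\fc]=0,\qquad\ob(\partial_{h_s})=-\ob(C_s).
\end{equation}

Let $Z$ and $\Lambda$ be as in Proposition~\ref{prop:centralizer}. We say that $(h_0,\dots,h_{s-1})$ is \emph{given by} a homomorphism $\eta\colon\Lambda\to W_s(k)$ if $h_i$ acts on the $Z$-weight space of each $\lambda\in\Lambda$ in $V$ as the $i$-th component of $\eta(\lambda)$. The $H_i$ then act in the same way on the weight spaces of $A_e$. In particular, they preserve~$I$.

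\begin{lem}\label{lem:lift}
The systems \eqref{eq:lift} can be solved successively for $s=1,\dots,r$, whichever solutions are chosen. Every lift of length $r+1$ is given by a homomorphism $\Lambda\to W_{r+1}(k)$.
\end{lem}

\begin{proof}
The element $h_0$ lies in $\fc=\Hom(\Lambda,W_1(k))$. Suppose that $s\le r$ and that $(h_0,\dots,h_{s-1})$ is given by $\eta$. Since $\Lambda/p^{r+1}\Lambda$ is free over $\Z/p^{r+1}$, the map $\eta$ lifts to $\eta'\colon\Lambda\to W_{s+1}(k)$. The last component of $\eta'$ gives a solution of \eqref{eq:lift}. Any other solution differs from it by an element $\zeta\in\g$ that centralizes $\fc$, so $\zeta\in\fc$. That solution is given by the homomorphism $\lambda\mapsto\eta'(\lambda)+(0,\dots,0,\zeta(\lambda))$.
\end{proof}

If $\fc$ and $\xi$ are defined over $k_0$, then so are the systems, and we solve them over $k_0$.

\begin{lem}\label{lem:arc}
Let $(h_0,\dots,h_{r-1})$ be a lift of $\xi$ of length $r$, and let $q=p^r$. There is a series $\gamma(t)=1+t\xi+\cdots$ with $\ob(\gamma(t))=t^q\ob(C_r)+O(t^{q+1})$.
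\end{lem}

\begin{proof}
Let $\AH(t)=\exp\big(\sum_it^{p^i}/p^i\big)\in\Z_{(p)}[[t]]$ be the Artin--Hasse series. Over any commutative $k$-algebra, the map $(a_i)\mapsto\prod_i\AH(a_it^{p^i})$ turns sums of Witt vectors into products. Hence $\gamma(t)=\prod_{i<r}\AH(h_it^{p^i})$ acts on $A_e$ as $\prod_{i\ge0}\AH(H_it^{p^i})$, where we put $h_i=0$ for $i\ge r$. The factors with $i<r$ preserve $I$. The product of the others is $1+t^qC_r+O(t^{q+1})$.
\end{proof}

The series $\gamma(t)$ is never computed. This matters because $q$ is exponentially large for the later values of $r$.

\subsection{Testing binomiality without eigenvectors}\label{sub:test}

Let $Y$ have distinct eigenvalues $\lambda_1,\dots,\lambda_n$. In an eigenbasis, $1+tY$ multiplies the monomial with exponent $a$ by $\prod_i(1+t\lambda_i)^{a_i}$. These polynomials are distinct for distinct monomials of degree $e$. So the diagonal operators on $A_e$ are exactly those that commute with the action of $1+tY$, and this is a linear condition over $k_0$. The subalgebra $\mathcal S_e$ of diagonal operators that preserve $I_e$ is then also found by linear algebra over $k_0$. Step~5 applies the following lemma for all $e\le D$.

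\begin{lem}
The space $I_e$ is spanned by binomials in the eigenbasis if and only if the image of $\mathcal S_e$ in $\End(A_e/I_e)$ has dimension $\dim A_e/I_e$.
\end{lem}

\begin{proof}
The algebra $\mathcal S_e$ is spanned by the projections onto the blocks of a partition of the monomials, and $I_e$ is the direct sum of its parts in these blocks. The dimension of the image is the number of blocks not contained in $I_e$. If this number is $\dim A_e/I_e$, then each block spans at most a line modulo $I_e$, so $I_e$ is spanned by binomials. Conversely, if $I_e$ is spanned by binomials, then the nonzero classes of monomials form, up to scalars, a basis of $A_e/I_e$. Every operator that is diagonal in this basis comes from $\mathcal S_e$.
\end{proof}

The following example shows why the Lie algebra alone is not enough when $p>0$.

\begin{example}\label{ex:fail}
Let $I$ be generated by $f=x_1^px_2-x_3^{p+1}$, and put $z=x_1+x_2$. Then
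\[
f=z^px_2-\big(x_2^{p+1}+x_3^{p+1}\big).
\]
The projection onto $kz$ along $kx_2+kx_3$ lies in $\g$, and together with the identity it spans a Cartan subalgebra. A basis that diagonalizes this subalgebra consists of a multiple of $z$ and a basis of $kx_2+kx_3$. The binary form in parentheses has $p+1\ge3$ distinct roots, so $f$ has at least three terms in every such basis. Step~2 discards this Cartan subalgebra. Even $\ft$ does not determine toric coordinates, because $x_2$ and $x_3$ have the same $\ft$-weight. They are separated by the lifts in Step~3.
\end{example}

\section{Non-linear coordinate changes}\label{sec:nonlinear}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:correct} and the next statement. Its proof passes to an associated graded ring, a device familiar from the isomorphism problems for monoid rings and graded rings \cite{Gub,BZ}.

\begin{prop}\label{prop:nonlinear}
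Let $I\subseteq A$ be homogeneous. Suppose that $A/I$ is isomorphic, as an ungraded $k$-algebra, to $k[S]$ for a finitely generated submonoid $S$ of a lattice. Then $I$ is toric after a linear coordinate change. This applies in particular if some automorphism of $A$ maps $I$ to a toric ideal.
\end{prop}

\begin{proof}
Let $\fm\subset k[S]$ correspond to the irrelevant ideal of $A/I$. Then $A/I\cong\gr_\fm k[S]$ as graded algebras. The $s\in S$ with $\chi^s\notin\fm$ form a face $F$. Let $U$ be the group it generates. Evaluation at $\fm$ defines a character of $U$, which extends to the lattice because $k^*$ is divisible. After rescaling the monomials we may thus assume $\chi^s\equiv1\pmod\fm$ for $s\in F$. Inverting these monomials does not change $\gr_\fm$, so we replace $S$ by $S+U$, whose unit group is $U$.

Now $\fm$ is generated by the augmentation ideal $\mathfrak n$ of $k[U]$ and the ideal $\mathfrak p$ spanned by the non-unit monomials. Let $\ell(s)$ be the largest $j$ with $\chi^s\in\mathfrak p^j$. With $s$ running over representatives of $S/U$, we have
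\[
k[S]=\bigoplus_sk[U]\chi^s,\qquad\fm^j=\bigoplus_s\mathfrak n^{\max(j-\ell(s),\,0)}\chi^s.
\]
The ring $\gr_{\mathfrak n}k[U]$ is a polynomial ring in variables $z_1,\dots,z_f$. So $\gr_\fm k[S]$ has the homogeneous basis $z^b[\chi^s]$, where $[\chi^s]$ is the class of $\chi^s$ in degree $\ell(s)$. This class depends only on $s$ modulo $U$. A product of two basis elements is a basis element or zero, and it is not zero because $A/I$ is a domain. Hence every monomial in the basis elements of degree one is a basis element, and their relations are spanned by differences of monomials. Lifting these elements to $V$ and adding a basis of $I_1$ gives toric coordinates.
\end{proof}

\section{Non-prime ideals}\label{sec:nonprime}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(1)]
We reduce from one-in-three satisfiability without negations, which is NP-complete \cite[Problem LO4]{GJ}. An instance is a nonempty list of triples $\{i,j,l\}\subseteq\{1,\dots,m\}$. A solution is a vector $z\in\{0,1\}^m$ that has exactly one entry $1$ in each triple.

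Let $U$ be a vector space with basis $e_0,\dots,e_m$. For each triple form the four pairs
\[
(e_i,e_j),\quad(e_i,e_l),\quad(e_j,e_l),\quad(e_0,\ e_i+e_j+e_l-e_0),
\]
and number all these pairs as $(\ell_s,\ell_s')$. Call a basis of $U$ \emph{good} if $\ell_s$ and $\ell_s'$ have disjoint supports in it for every $s$.

A good basis exists exactly when there is a solution. Given a solution $z$, the basis $e_0,\ e_1-z_1e_0,\dots,e_m-z_me_0$ is good, and all $\ell_s,\ell'_s$ have coordinates $0$ and $1$ in it. Given a good basis, some coordinate function $\zeta$ is nonzero on $e_0$, and we scale it so that $\zeta(e_0)=1$. Then $\zeta(\ell_s)\zeta(\ell_s')=0$ for all $s$. So in each triple at most one of the values $\zeta(e_i),\zeta(e_j),\zeta(e_l)$ is nonzero, and their sum is $1$. This yields a solution.

For each $s$ add to $U$ a summand $k^3$ with coordinates $y_s,y_s',w_s$, and put
\[
X_s=\big\{a\ell_s+a'\ell_s'+(y_s,y_s',w_s):\ ay_s=w_s^2=a'y_s'\big\},\qquad X=U\cup\bigcup_sX_s.
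\]
The two quadrics generate a prime ideal: they form a complete intersection, $w_s$ is a nonzerodivisor modulo them, and inverting it gives a Laurent polynomial ring. By the Jacobian criterion, in every characteristic the projective surface $\mathbb P(X_s)$ has exactly four singular points, two of which are $[\ell_s]$ and $[\ell_s']$. The irreducible components of $X$ are $U$ and the $X_s$.

Let $L_s$ be the space of linear forms that vanish on $X_s$. Let $\lambda_s,\lambda_s'$ be linear forms on $U$ that restrict to the dual basis of $\ell_s,\ell_s'$. We claim that the vanishing ideal $J$ of $X$ is generated by the quadrics
\begin{equation}\label{eq:gens}
y_sL_s,\quad y_s'L_s,\quad w_sL_s,\quad\lambda_sy_s-w_s^2,\quad\lambda_s'y_s'-w_s^2
\end{equation}
for all $s$. They clearly vanish on $X$. Any $f\in J$ vanishes on $U$. Modulo the first three kinds of generators it is therefore a sum of polynomials $f_s(\lambda_s,\lambda_s',y_s,y_s',w_s)$ with $f_s\in\ideal{y_s,y_s',w_s}$. Restricting to $X_s$ shows that $f_s$ lies in the ideal of the last two generators. This proves the claim, and the generators can be written down in polynomial time.

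If there is a solution, use the good basis constructed from it. Then each $L_s$ is spanned by variables and differences of variables, and $\lambda_s,\lambda_s'$ can be taken to be variables. So $J$ is unital by \eqref{eq:gens}.

Conversely, suppose that $J$ is binomial in some linear coordinates. Then so are its minimal primes \cite[Theorem~6.1]{ES}. Each component of $X$ is thus the closure of an orbit of a torus of diagonal matrices. The span of such an orbit has a basis of weight vectors with distinct weights, and these have pairwise disjoint supports. For the component $U$ this gives a basis of $U$ whose members have disjoint supports. For the component $X_s$, the torus is connected and so fixes the four singular points. Hence $\ell_s$ and $\ell_s'$ are independent weight vectors in the span of $X_s$ and have disjoint supports. It follows that the basis of $U$ is good, so there is a solution.

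Thus solvable instances give ideals that can be made unital, and unsolvable instances give ideals that cannot be made binomial.
\end{proof}

\section{Non-homogeneous ideals}\label{sec:nonhomog}

Let $I\subseteq A$ be prime, with homogenization $I^h\subseteq A[x_0]$. As in \cite[Section~5]{KV}, $I$ is toric after an affine-linear coordinate change exactly when $I^h$ is toric in linear coordinates that include $x_0$.

\begin{cor}
Given generators of $I^h$, one can decide in deterministic polynomial time if $I$ is toric after an affine-linear coordinate change.
\end{cor}

\begin{proof}
Run Algorithm~\ref{alg:main} on $I^h$ with the extra summand $\Hom(kx_0,V/kx_0)$ in $N$, and check in Step~5 that $x_0$ is an eigenvector of $Y$. The group $G$ is now the common stabilizer of $I^h$ and the line $kx_0$. On a positive instance it contains $T$. Our proofs use only that $G$ contains $T$ and is the stabilizer of finitely many subspaces of forms of degree at most $D$, among them the graded pieces of the ideal. So they apply unchanged.
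\end{proof}

It is essential that the homogenization is given.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(2)]
Consider a $3$-CNF formula in $z_1,\dots,z_m$ with exactly one satisfying assignment $\zeta$. The polynomials $z_j^2-z_j$, together with one polynomial of degree at most three for each clause, generate the maximal ideal of $\zeta$. Fix $i$ and add the generator $y^2+z_ixy-x^3$ in two new variables. The result is a prime ideal. If $\zeta_i=0$, it defines a cuspidal cubic and is toric after a translation. If $\zeta_i=1$, it defines a nodal cubic. This is not isomorphic to an affine toric curve, since such curves have only one branch at each point.

A polynomial-time test for either version of toricness would thus compute $\zeta$. Running it with a time limit and verifying the result would distinguish uniquely satisfiable formulas from unsatisfiable ones. By the theorem of Valiant and Vazirani \cite{VV}, this implies $\mathrm{NP}=\mathrm{RP}$.
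\end{proof}

We do not know if toricness of a non-homogeneous prime ideal after an arbitrary automorphism is decidable at all. For homogeneous ideals, we also leave open the complexity when generators of large degree are given sparsely.

\section{Application to Gaussian graphical models}\label{sec:gauss}

Let $k=\C$. The Gaussian graphical model of a graph $\Gamma$ consists of the positive definite matrices $\Sigma=(\sigma_{ij})$ whose inverse vanishes at all non-edges. Let $I_\Gamma$ be its vanishing ideal. It is a minimal prime of the conditional independence ideal of~$\Gamma$. Kahle and Vill \cite[Section~6]{KV} computed that linear coordinate changes produce no new toric ideals among the $I_\Gamma$ on five vertices, or among the conditional independence ideals on six vertices. The general statement is recorded in \cite{BDGMM} on the basis of these experiments. It follows from a simple observation.

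\begin{prop}\label{prop:diagonal}
Let $I$ be a homogeneous ideal that is preserved by a torus $T_0$ of diagonal matrices with distinct weights on the variables. If some automorphism maps $I$ to a toric ideal, then $I$ is already binomial.
\end{prop}

\begin{proof}
The space $I_1$ is spanned by variables, which we discard. By Proposition~\ref{prop:nonlinear}, $I$ is toric in some linear coordinates. The image of $T_0$ lies in a maximal torus $T'$ of $G$, which is conjugate to $T$ by Lemma~\ref{lem:roots}. So $I$ is binomial in every eigenbasis of $T'$. As $T'$ commutes with $T_0$, the variables are such a basis.
\end{proof}

Recall that a connected graph is a \emph{block graph} if all its $2$-connected components are complete. For connected $\Gamma$, the ideal $I_\Gamma$ is generated by differences of monomials if and only if $\Gamma$ is a block graph. Sufficiency is due to Misra and Sullivant \cite{MS}, and necessity to Biaggi, Draisma and Mi\v sinov\'a \cite[Theorem~1.1]{BDM}.

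\begin{cor}
Let $\Gamma$ be any graph. If $I_\Gamma$ or the conditional independence ideal of $\Gamma$ is toric after an automorphism, then that ideal is toric in the coordinates $\sigma_{ij}$. For connected $\Gamma$, the ideal $I_\Gamma$ is toric after an automorphism if and only if $\Gamma$ is a block graph.
\end{cor}

\begin{proof}
If the conditional independence ideal is prime, it equals $I_\Gamma$, so we only consider $I_\Gamma$. It is preserved by the scalings $\sigma_{ij}\mapsto t_it_j\sigma_{ij}$, which have distinct weights. If it is toric after an automorphism, it is therefore binomial by Proposition~\ref{prop:diagonal}.

It remains to check the coefficients. The ideal contains $\sigma_{ij}$ whenever $i$ and $j$ lie in different components. Let $L$ be the Laplacian of $\Gamma$. For $\varepsilon>0$ the matrix $\varepsilon(L+\varepsilon\,\mathrm{Id})^{-1}$ lies in the model, and for $\varepsilon\to0$ it tends to the orthogonal projection onto $\ker L$. After scaling, this limit has $\sigma_{ij}=1$ whenever $i$ and $j$ lie in the same component. So every binomial of $I_\Gamma$ in these remaining variables is a scalar multiple of a difference of monomials. Hence $I_\Gamma$ is toric, and the characterization quoted above finishes the proof.
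\end{proof}

\end{document}
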